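\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\BTT}{\mathsf{BTT}}
\newcommand{\sBTT}{\mathsf{sBTT}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\Fr}{\mathbf{F}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Grpd}{\mathsf{Grpd}}
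\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\tot}{{\textstyle\int}}
\newcommand{\wl}{\mathbin{\vartriangleleft}}
\newcommand{\wrr}{\mathbin{\vartriangleright}}
\newcommand{\vc}{\bullet}
\newcommand{\To}{\Rightarrow}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\ext}[1]{\langle #1\rangle}
\newcommand{\type}{\ \mathsf{type}}
\newcommand{\ctx}{\ \mathsf{ctx}}

\title{Bicategorical type theory: coherence and completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a sound and complete syntax for comprehension bicategories, solving a problem left open by Ahrens, North, and Van der Weide.
On the semantic side, we show that every (weak) comprehension bicategory is equivalent to a \emph{semistrict} one.
There, composition, substitution, transport along reductions, and context extension are strictly functorial, and a single family of coherence cells remains.
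This family cannot be removed as well, even in the groupoid model.
In particular, a fibration of bicategories need not be biequivalent to a split 2-fibration.
Semistrict models are presented by a short list of rules.
We prove that these rules have, up to equivalence, the same term model as the fully weak language, over any theory.
Completeness and an internal language theorem follow.

\medskip\noindent
\textbf{Keywords:} directed type theory; comprehension bicategory; coherence; completeness
\end{abstract}

\section{Introduction}

A two-dimensional type theory has contexts, types, terms, and directed reductions between terms.
Ahrens, North, and Van der Weide \cite{ANW} proposed \emph{comprehension bicategories}, together with a weak variant, as models of such theories, and read off from them a type theory $\BTT$.
Their main theorem is that $\BTT$ is sound for every weak comprehension bicategory.
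They leave open the problem of finding a complete syntax and proving a completeness theorem \cite[Section~8]{ANW}.
They also note that $\BTT$ may be too complicated to use, and suggest strict and split variants for correspondingly special models \cite[Section~10]{ANW}.

In this work we solve the completeness problem with a syntax that is almost entirely strict and that nevertheless describes all models.

\subsection{Two Obstacles}

Some coherence laws for substitution are omitted from $\BTT$.
Supplying them does not make it complete.
No rule of $\BTT$ relates context extension to substitution, and for this reason some valid equations remain underivable (Proposition~\ref{prop:incomplete}).
Adding the missing operation in weak form brings yet more coherence cells and laws.

In dimension one, such cells are avoided by replacing a fibration with an equivalent split one.
In dimension two this is impossible in general.
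A reduction $\rho:s\red s'$ between substitutions induces transport maps $T[\rho]:T[s]\to T[s']$, and a term $t:S\to T$ commutes with them up to an invertible reduction
\[
t[\rho]\;:\;t[s]\cdot T[\rho]\;\cong\;S[\rho]\cdot t[s'].
\]
If this cell is required to be an identity along with all the others, then the groupoid model and the opfibration model are lost.

\subsection{Desiderata and Results}

We look for a type theory with the following properties.
\begin{enumerate}[label=\textbf{D\arabic*:},ref=D\arabic*,align=left]
\item\label{d:strict} It has directed reductions, strict composition and substitution, and a finite list of rules.
\item\label{d:models} Up to equivalence, its models are all (weak) comprehension bicategories.
\item\label{d:complete} It derives exactly what holds in all of these.
\end{enumerate}
It turns out that $t[\rho]$ is the only coherence cell that one has to keep.
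The resulting theory $\sBTT$ achieves \ref{d:strict}, and we call its models \emph{semistrict}.
We prove three theorems about it.
\begin{itemize}
\item \textbf{Coherence} (Theorem~\ref{thm:coherence}, for \ref{d:models}).
Every weak comprehension bicategory is equivalent to a semistrict model.
For a comprehension bicategory, one can moreover arrange that substitution gives strict pullback squares.
\item \textbf{Sharpness} (Theorem~\ref{thm:sharp}).
In general one cannot also make the cells $t[\rho]$ identities.
\item \textbf{Completeness} (Theorem~\ref{thm:erasure} and Corollary~\ref{cor:complete}, for \ref{d:complete}).
Over any theory, erasing coherence cells is an equivalence from the free (weak) comprehension bicategory to the term model of $\sBTT$.
Thus an equation of $\BTT$ is valid if and only if its erasure is derivable, and likewise for the existence of substitutions, terms, and reductions.
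\end{itemize}

\subsection{Foundations}

We work in set theory with choice and universes.
Models are small, and large examples are treated by enlarging the universe.
Unlike the semantic results of \cite{ANW}, our proofs are classical and have not been computer-checked.
As in that work, we consider structural rules only.

\subsection{Synopsis}

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:semistrict} defines semistrict models.
Sections~\ref{sec:coherence} and~\ref{sec:sharp} prove coherence and sharpness.
Section~\ref{sec:syntax} gives the rules of $\sBTT$, and Section~\ref{sec:complete} proves completeness.

\section{Related Work}\label{sec:related}

\subsection{One-Dimensional Theories}

Giraud and B\'enabou gave two ways of splitting a fibration of categories; see \cite{Streicher}.
They were applied to type theory by Lumsdaine and Warren \cite{LW} and by Hofmann \cite{Hofmann}, respectively.
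Our construction of types as presheaves is in the spirit of B\'enabou's splitting, and Lemma~\ref{lem:factor} uses the local universes of \cite{LW}.
Curien \cite{Curien} instead keeps the isomorphisms in the syntax and compares the result with a strict calculus by erasing them.
Our completeness theorem has this form.
The use of trivial fibrations to state such comparisons is established practice; see Bocquet \cite{Bocquet}.

Najmaei, Van der Weide, Ahrens, and North \cite{NWAN} give a sound syntax for arbitrary comprehension categories.
Free comprehension categories are studied in \cite{DEG}, and strictification in univalent foundations in \cite{NW}.
These theories have no reductions, and so do not address \ref{d:strict}.

\subsection{Two-Dimensional Theories}

Garner \cite{Garner} proves soundness and completeness for a two-dimensional Martin-L\"of type theory, including type formers.
The models there are full, strict, split, and locally groupoidal.
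The directed theories of Licata and Harper \cite{LH} and of Chu Rivera and North \cite{CN} are interpreted in categories, and the two-dimensional theory of \cite{AdapTT} in $\Cat$-valued presheaves.
None of these aims at \ref{d:models}.

\subsection{Strictification}

Buckley \cite{Buckley} identifies fibrations of bicategories with trihomomorphisms into $\mathsf{Bicat}$, and split 2-fibrations with 2-functors into $2\Cat$.
Construction~\ref{con:total} is a case of Buckley's Grothendieck construction that lies between these two.
Buhn\'e \cite{Buhne} strictifies \emph{locally strict} trihomomorphisms between Gray-categories to Gray-functors.
We assume no local strictness.
We also have to strictify context extension, which creates new contexts and hence new types; for this we use the factorization argument of Power \cite{Power}.
For bicategories without types, the analogue of Theorem~\ref{thm:erasure} is part of a Quillen equivalence due to Lack \cite{Lack}.

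\paragraph{Summary}
The closest works are \cite{ANW} and \cite{Garner}.
The first proves soundness for general models, and the second completeness for special ones.
We prove completeness for the general models.

\section{Preliminaries}\label{sec:prelim}

As in \cite{ANW}, we compose 1-cells ($f\cdot g$) and 2-cells ($\rho\vc\tau$) in diagrammatic order, and write $\wl$ and $\wrr$ for whiskering.
Pseudofunctors are composed by juxtaposition in the usual order.
We describe a displayed bicategory by its projection, a strict homomorphism $p:\E\to\B$.
A cell of $\E$ is \textbf{vertical} if it lies over an identity.
A 1-cell $h:T'\to T$ is \textbf{cartesian} if, for each $S$, it exhibits $\E(S,T')$ as the bipullback of
\[
\B(pS,pT')\longrightarrow\B(pS,pT)\longleftarrow\E(S,T).
\]
A 2-cell is \textbf{opcartesian} if it is opcartesian for the relevant hom-functor of $p$.

\begin{definition}[{\cite[Section~4]{ANW}}]\label{def:wcb}
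A \textbf{weak comprehension bicategory} consists of a strict homomorphism $p:\E\to\B$, a pseudofunctor $X:\E\to\B$, a pseudonatural transformation $\pi:X\To p$, and choices of
\begin{enumerate}
\item a cartesian $L_s:T[s]\to T$ over each $s:\Delta\to pT$;
\item for each $g:S\to T$ over $u\cdot s$, a 1-cell $h$ over $u$ and a vertical isomorphism $h\cdot L_s\cong g$;
\item for each $f$ and $\rho:pf\To s'$, an opcartesian 2-cell out of $f$ over $\rho$.
\end{enumerate}
Whiskering on either side must preserve opcartesian 2-cells.

The pair $(X,\pi)$ amounts to a pseudofunctor $\chi:\E\to\B^\to$ over $\B$.
A \textbf{comprehension bicategory} satisfies two further conditions.
\begin{itemize}
\item[(P)] $\chi$ preserves cartesian 1-cells; that is, it sends them to bipullback squares.
\item[(O)] $\chi$ preserves opcartesian 2-cells.
\end{itemize}
In this case we also choose a \textbf{pairing}: for each $u:\Theta\to\Delta$, $a:\Theta\to XT$, and $\sigma:a\cdot\pi_T\cong u\cdot s$, a factorization through the bipullback $\chi(L_s)$, with its two invertible 2-cells.
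\end{definition}

The hom-functors of $p$ are isofibrations, so our notion of cartesian 1-cell agrees with that of \cite{ANW}.

\begin{definition}
An \textbf{equivalence} $(p,X,\pi)\to(p',X',\pi')$ consists of biequivalences $F:\B\to\B'$ and $G:\E\to\E'$ with $p'G=Fp$, a pseudonatural equivalence $\xi:FX\simeq X'G$, and an invertible modification $\xi\cdot\pi'G\cong F\pi$.
A \textbf{strict morphism} is a map that preserves all structure, including the choices, up to equality.
\end{definition}

Equivalences preserve and reflect cartesian 1-cells, opcartesian 2-cells, and conditions (P) and (O).

We use the following standard facts.
By the Yoneda lemma \cite{Street}, pseudonatural transformations from a representable $\D(x,-)$ to a pseudofunctor $Y:\D\to\Cat$ form a category equivalent to $Y(x)$, by evaluation at $1_x$.
A strict 2-pullback of a representable isofibration is a bipullback \cite{JS}.
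If $g$ is cartesian, then $f\cdot g$ is cartesian exactly when $f$ is.
A 1-cell over an equivalence is cartesian exactly when it is an equivalence.

A functor $q:H\to C$ is a \textbf{Street opfibration} if every $\alpha:qh\to c$ is the image of an opcartesian arrow followed by an isomorphism.
Its \textbf{pseudofiber} $H_c$ is the full subcategory of the comma category $q/c$ on those $(h,\alpha)$ with $\alpha$ invertible.
A functor between Street opfibrations is an equivalence if it lies over an equivalence, preserves opcartesian arrows, and induces equivalences on pseudofibers.

\begin{lemma}\label{lem:loc}
Let $q:H\to C$ be a Street opfibration, and let $\Omega$ be the class of arrows of $q/c$ that are opcartesian in $H$.
Then $H_c\to(q/c)[\Omega^{-1}]$ is an equivalence.
\end{lemma}
\begin{proof}
Opcartesian lifting gives a reflection of $q/c$ onto $H_c$ whose unit lies in $\Omega$.
The reflector sends an arrow of $\Omega$ to an opcartesian arrow over an isomorphism, which is invertible.
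So the reflector descends to the localization, where the unit is invertible.
\end{proof}

\section{Semistrict Models}\label{sec:semistrict}

In this section we define the structures that our syntax will present.

\begin{definition}\label{def:indexed}
A \textbf{semistrict indexed 2-category} over a 2-category $\B$ has a 2-category $\Ty(\Gamma)$ for each object $\Gamma$.
For $\rho:s\To s':\Delta\to\Gamma$ in $\B$ and $\theta:t\To t':S\to T$ in $\Ty(\Gamma)$, it has cells
\[
T[s],\quad t[s],\quad\theta[s],\qquad T[\rho]:T[s]\to T[s'],\qquad t[\rho]:t[s]\cdot T[\rho]\cong S[\rho]\cdot t[s']
\]
in $\Ty(\Delta)$. They satisfy the following equations for all suitably composable cells.
\begin{enumerate}[label=(S\arabic*)]
\item $-[s]$ is a 2-functor.
\item $x[1]=x$ and $x[u\cdot s]=x[s][u]$, for cells $x$ of any dimension.
\item $1_T[\rho]=1$, \ $(t\cdot w)[\rho]=(t[s]\wl w[\rho])\vc(t[\rho]\wrr w[s'])$, and\\
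$(\theta[s]\wrr T[\rho])\vc t'[\rho]=t[\rho]\vc(S[\rho]\wl\theta[s'])$.
\item $T[1_s]=1$, \ $t[1_s]=1$, \ $T[\rho\vc\rho']=T[\rho]\cdot T[\rho']$, and\\
$t[\rho\vc\rho']=(t[\rho]\wrr T[\rho'])\vc(S[\rho]\wl t[\rho'])$.
\item $x[u\wl\rho]=x[\rho][u]$ and $x[\rho\wrr v]=x[v][\rho]$, for objects and 1-cells $x$.
\item $(U[\tau])[\rho]=1$, for $\tau:v\To v':\Gamma\to\Xi$ and objects $U$ of $\Ty(\Xi)$.
\end{enumerate}
It is \textbf{strict} if every $t[\rho]$ is an identity.
\end{definition}

The source and target in (S6) agree by (S4), (S5), and interchange in $\B$.
The definition unfolds the notion of a Gray-functor $\B^{\mathrm{op}}\to\mathsf{Gray}$.

\begin{problem}\label{prob:total}
Given $\Ty$ as above, to construct a 2-category $\tot\Ty$ over $\B$ with the lifts required in Definition~\ref{def:wcb}.
\end{problem}

\begin{construction}[for Problem~\ref{prob:total}]\label{con:total}
Objects are pairs $(\Gamma,T)$.
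A 1-cell $(s,t):(\Delta,S)\to(\Gamma,T)$ has $s:\Delta\to\Gamma$ and $t:S\to T[s]$.
A 2-cell $(\rho,\theta):(s,t)\To(s',t')$ has $\rho:s\To s'$ and $\theta:t\cdot T[\rho]\To t'$.
We set
\begin{equation}\label{eq:total}
\begin{aligned}
(u,r)\cdot(s,t)&=(u\cdot s,\ r\cdot t[u]),\\
(\rho,\theta)\vc(\rho',\theta')&=(\rho\vc\rho',\ (\theta\wrr T[\rho'])\vc\theta'),\\
(u,r)\wl(\rho,\theta)&=(u\wl\rho,\ r\wl\theta[u]),\\
(\rho,\theta)\wrr(v,w)&=(\rho\wrr v,\ (t\wl w[\rho])\vc(\theta\wrr w[s'])).
\end{aligned}
\end{equation}
By (S4), each hom-category is the Grothendieck construction of the functor $s\mapsto\Ty(\Delta)(S,T[s])$.
Composition of 1-cells is associative and unital by (S1) and (S2).
Whiskering is functorial by (S1), (S4), and (S5), and it is associative and unital by (S1)--(S3) and (S5).
For interchange, take a second 2-cell $(\tau,\omega):(v,w)\To(v',w')$ with $\omega:w\cdot U[\tau]\To w'$.
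By (S3) and (S6),
\[
(\omega[s]\wrr U[v'][\rho])\vc w'[\rho]=(w[\rho]\wrr U[\tau][s'])\vc(T[\rho]\wl\omega[s']).
\]
Whiskering this with $t$ and composing with $\theta\wrr w'[s']$ gives the equality of the two horizontal composites.

Put $L_s=(s,1):(\Delta,T[s])\to(\Gamma,T)$.
Composition with $L_s$ does not change second components.
Hence $L_s$ is \textbf{strictly cartesian}: its squares of hom-categories are strict pullbacks.
We factor through it using identity 2-cells.
A 2-cell $(\rho,\theta)$ is opcartesian exactly when $\theta$ is invertible, and whiskering preserves this.
We choose the \textbf{canonical lifts} $(\rho,1):(s,t)\To(s',t\cdot T[\rho])$.\qed
\end{construction}

\begin{example}\label{ex:fam}
For a small 2-category $C$, let $\Fam(C)$ consist of the 2-functors $C\to\Cat$, \emph{pseudo}natural transformations, and modifications.
For a 2-functor $s$, let $-[s]$ be precomposition.
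For a 2-natural $\rho$, let $A[\rho]$ be the whiskering of $\rho$ with $A$, and let $t[\rho]$ consist of the naturality cells of $t$ at the components of $\rho$.
Equations (S1)--(S5) follow from the axioms for transformations and modifications, and (S6) holds because $A[\tau]$ is 2-natural.
So $\Fam$ is semistrict over the 2-category of 2-categories.

Over ordinary categories, the Grothendieck construction identifies $\tot\Fam$ with the 2-category of split opfibrations and commuting squares that preserve opcartesian arrows.
It sends each $(s,1)$ to a strict pullback.
\end{example}

\begin{definition}
A \textbf{semistrict model} is a semistrict indexed 2-category together with a 2-functor $X:\tot\Ty\to\B$ and a 2-natural $\pi:X\To p$.
We write $\Gamma.T$, $\ext{s,t}$, and $\ext{\rho,\theta}$ for the values of $X$.
The model is \textbf{strong} if each square $\chi(s,1)$ is a strict 2-pullback and (O) holds.
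\end{definition}

\begin{proposition}\label{prop:models}
A semistrict model is a weak comprehension bicategory, and a strong one is a comprehension bicategory.
\end{proposition}
\begin{proof}
Only (P) and the pairing remain to be supplied.
Given $a:\Theta\to\Gamma.T$, let $\bar a$ be the section of $\pi_{T[a\cdot\pi]}$ with $\bar a\cdot\ext{a\cdot\pi,1}=a$.
Any $\sigma:a\cdot\pi\cong v$ lifts to the isomorphism $\bar a\wl\ext{\sigma,1}:a\cong a'$.
So $\pi_T$ is representably an isofibration, and $\chi(s,1)$ is a bipullback.
Every cartesian 1-cell is an equivalence followed by some $(s,1)$, which gives (P).
As the pairing of $(u,a,\sigma)$ we take the strict pairing of $u$ and $a'$.
Its 2-cells are identities when $\sigma$ is.
\end{proof}

\section{Coherence}\label{sec:coherence}

In this section we fix a weak comprehension bicategory and construct an equivalent semistrict model.
Contexts will be presheaves on $\B$, and types will be presheaves on $\E$ lying over them.

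Recall the strictification $\mathrm{st}$ of bicategories, which keeps the objects and has strings of 1-cells as 1-cells \cite[Chapter~2]{Gurski}.
It sends $p$ to a 2-functor, and the biequivalences $\B\to\mathrm{st}\,\B$ and $\E\to\mathrm{st}\,\E$ commute with $p$.
We may therefore work with a 2-functor $p:\E\to\B$ between small 2-categories that has the following properties.
\begin{itemize}
\item Each $s:\Delta\to pT$ is isomorphic to $ph$ for some cartesian $h:T'\to T$ with $pT'=\Delta$.
\item The hom-functors of $p$ are Street opfibrations.
\item Whiskering preserves opcartesian 2-cells.
\end{itemize}

\subsection{Contexts and Types}

Let $\K$ be the 2-category of those pseudofunctors $\B^{\mathrm{op}}\to\Cat$ that are equivalent to representables, with pseudonatural transformations and modifications.
The Yoneda 2-functor $y:\B\to\K$ is a biequivalence.

For $\Gamma$ in $\K$ and a cell $f$ of $\E$, write $f^*$ for $\Gamma(pf)$.
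Define a small 2-category $\El(\Gamma)$ as follows.
\begin{itemize}
\item Objects are pairs $(S,\gamma)$ with $S$ in $\E$ and $\gamma$ in $\Gamma(pS)$.
\item A 1-cell $(S,\gamma)\to(S',\gamma')$ is a pair of $f:S'\to S$ and $\alpha:f^*\gamma\to\gamma'$.
\item A 2-cell $(f,\alpha)\To(f',\alpha')$ is a 2-cell $\mu:f\To f'$ with $\mu^*\gamma\cdot\alpha'=\alpha$.
\end{itemize}
The composite of $(f,\alpha)$ and $(g,\beta)$ is $g\cdot f$ with the arrow $(g\cdot f)^*\gamma\cong g^*f^*\gamma\to g^*\gamma'\to\gamma''$.
As in the ordinary Grothendieck construction, the pseudofunctor axioms make this strictly associative and unital.

A 1-cell $s$ of $\K$ acts by $(S,\gamma)\mapsto(S,s\gamma)$, and sends $\alpha$ to $f^*s\gamma\cong sf^*\gamma\to s\gamma'$.
A 2-cell $\rho$ gives the 2-natural transformation with components $(1_S,\ 1^*s\gamma\cong s\gamma\to s'\gamma)$.
Thus $\El$ is a 2-functor, and $\Fam(\El(-))$ is semistrict over $\K$.
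For each $S$ we also have an inclusion $\Gamma(pS)\to\El(\Gamma)$, which is 2-natural in $\Gamma$.

For $T$ in $\E$, let $H_T:\El(ypT)\to\Cat$ be the 2-functor represented by $(T,1)$.
Its value at $(S,g)$ is the comma category of pairs $(f:S\to T,\ \alpha:pf\To g)$.
Let $A_T(S,g)$ be the strict localization of this category at the opcartesian 2-cells.
Left whiskering preserves these, so $A_T$ is a 2-functor and $H_T\To A_T$ is 2-natural.
By Lemma~\ref{lem:loc}, $A_T(S,g)$ is equivalent to the pseudofiber of $\E(S,T)$ over $g$.

\begin{definition}
Let $\Ty(\Gamma)$ be the full sub-2-category of $\Fam(\El(\Gamma))$ on the objects equivalent to some $A_T[s]$, where $s:\Gamma\to ypT$.
These are closed under substitution.
We write $P:\D\to\K$ for the projection from $\D=\tot\Ty$.
\end{definition}

\subsection{Comparison of the Fibrations}

A 1-cell $h:T\to U$ gives a 2-natural transformation $A_h:A_T\To A_U[yph]$ by $(f,\alpha)\mapsto(f\cdot h,\alpha\wrr ph)$.
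This descends to the localizations because right whiskering preserves opcartesian 2-cells.
A 2-cell $\nu:h\To h'$ gives a modification $A_\nu:A_h\cdot A_U[yp\nu]\To A_{h'}$ whose component at $(f,\alpha)$ is $f\wl\nu$.
By \eqref{eq:total}, the assignment $G(-)=(yp(-),A_{(-)})$ is a 2-functor $\E\to\D$, and $PG=yp$.

For $T$ in $\E$, let $V_T(\Gamma,A)$ be the Grothendieck construction of $A(T,-):\Gamma(pT)\to\Cat$.
By Example~\ref{ex:fam}, this defines a 2-functor $V_T:\D\to\Cat$.
The projection $V_T(\Gamma,A)\to\Gamma(pT)$ is 2-natural, and its square at each $(s,1)$ is a strict pullback.
Let $o_T=(1_{pT},(1_T,1))$, an object of $V_T(GT)$.

\begin{lemma}\label{lem:rep}
For each $x$ in $\D$, evaluation at $o_T$ is an equivalence $\D(GT,x)\to V_T(x)$.
\end{lemma}
\begin{proof}
We first show that every $A$ in $\Ty(\Gamma)$ inverts those 2-cells $\mu$ of $\El(\Gamma)$ that are opcartesian in $\E$.
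The components of $A_U(\mu)$ have the form $\mu\wrr f$.
They are opcartesian, and so invertible in the localization.
The property is stable under substitution and equivalence.

Now let $x=(\Gamma,A)$.
Evaluation lies over the Yoneda equivalence $\K(ypT,\Gamma)\to\Gamma(pT)$, and it preserves opcartesian arrows.
On the fiber over $s$ it is the composite
\[
\hom(A_T,A[s])\longrightarrow\hom(H_T,A[s])\longrightarrow A[s](T,1),
\]
with hom-categories taken in $\Fam(\El(ypT))$.
The second functor is an equivalence by the Yoneda lemma.
The first is an isomorphism onto the full subcategory of transformations whose components invert opcartesian 2-cells.
Every transformation is isomorphic to one of the form $(f,\alpha)\mapsto A[s](f,\alpha)(a)$.
By the first paragraph, it therefore lies in this subcategory.
\end{proof}

\begin{lemma}\label{lem:G}
Every object of $\Ty(y\Delta)$ is equivalent to $A_T$ for some $T$ over $\Delta$, and $G$ is a biequivalence.
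\end{lemma}
\begin{proof}
A cartesian $h:T\to U$ induces equivalences on the pseudofibers of hom-functors.
By Lemma~\ref{lem:loc}, $A_h$ is a pointwise equivalence, and hence an equivalence in $\Ty(ypT)$.
Given $s:y\Delta\to ypU$, choose such an $h$ with $yph\cong s$.
Then $A_U[s]\simeq A_T$, which proves the first claim.
For any $(\Gamma,A)$, choose an equivalence $m:y\Delta\to\Gamma$.
The cartesian 1-cell $(m,1)$ is an equivalence, so $(\Gamma,A)$ is equivalent to some $GT$.

By Lemma~\ref{lem:rep}, it remains to show that the composite
\[
\E(T,U)\to\D(GT,GU)\to V_T(GU),\qquad h\mapsto(ph,(h,1)),
\]
is an equivalence.
It lies over $\B(pT,pU)$.
It preserves opcartesian arrows, since these are inverted in $A_U$.
On pseudofibers it is the equivalence of Lemma~\ref{lem:loc}.
\end{proof}

\subsection{Comprehension}

Precomposition with a biequivalence is a biequivalence.
We can therefore transport the given comprehension to a pseudofunctor $X:\D\to\K$ and a pseudonatural $\pi:X\To P$, so that $(P,X,\pi)$ is equivalent to the structure we started with.
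For $\Theta$ in $\B$, a subscript $\Theta$ denotes evaluation at $\Theta$; thus $X_\Theta,P_\Theta:\D\to\Cat$.
The next lemma shows that it suffices to make these strict on objects.

\begin{lemma}\label{lem:power}
Suppose that for each $\Theta$ we have a 2-functor $Z_\Theta:\D\to\Cat$, a 2-natural $\zeta:Z_\Theta\To P_\Theta$, a pseudonatural $\kappa:Z_\Theta\To X_\Theta$ with essentially surjective components, and an invertible modification $\iota:\kappa\cdot\pi_\Theta\cong\zeta$.
Then there are a 2-functor $X':\D\to\K$, a 2-natural $\pi':X'\To P$, and a pseudonatural equivalence $k:X'\simeq X$ with $k\cdot\pi\cong\pi'$.
Moreover, $X'_\Theta(x)$ has the same objects as $Z_\Theta(x)$, and on these $X'_\Theta(f)$ and $\pi'_\Theta$ act as $Z_\Theta(f)$ and $\zeta$.
\end{lemma}
\begin{proof}
Let $X'(x)(\Theta)$ have the objects of $Z_\Theta(x)$, an arrow $z\to z'$ being an arrow $\kappa z\to\kappa z'$.
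This category is equivalent to $X(x)(\Theta)$.
Transport of structure gives an object $X'(x)$ of $\K$ and an equivalence $k_x:X'(x)\to X(x)$ that acts as $\kappa$ on objects.

Let $f:x\to x'$.
The components of $k_{x'}$ are fully faithful.
So there is a unique 1-cell $X'(f)$ that acts as $Z_\Theta(f)$ on objects and for which the components of $\kappa_f$ form an invertible 2-cell $k_f:k_x\cdot X(f)\cong X'(f)\cdot k_{x'}$.
For the same reason, these data extend uniquely to a pseudofunctor $X'$ for which $k$ is pseudonatural.

The compositor of $X'$ is the unique 2-cell that satisfies the composition axiom for $k$.
At any object $z$, the identity satisfies this axiom, because $\kappa$ is pseudonatural and $Z_\Theta$ is strict.
Hence all components of the compositor are identities.
A modification with identity components has equal source and target, and is an identity.
The same argument applies to the unit constraint, so $X'$ is a 2-functor.

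Finally, conjugate $k\cdot\pi$ by the components of $\iota$.
This gives a pseudonatural $\pi'\cong k\cdot\pi$ that acts as $\zeta$ on objects.
Its naturality cells have identity components, because $\iota$ is a modification and $\zeta$ is 2-natural.
\end{proof}

\begin{theorem}[Coherence]\label{thm:coherence}
Every weak comprehension bicategory admits an equivalence to a semistrict model.
If it satisfies \textup{(P)}, the squares $\chi(s,1)$ of this model can be taken to be strict 2-pullbacks.
In particular, every comprehension bicategory admits an equivalence to a strong semistrict model.
\end{theorem}
\begin{proof}
For the first claim, put
\[
Z_\Theta=\coprod_{T\in\E,\ a\in X_\Theta(GT)}\D(GT,-).
\]
On the summand $(T,a)$, let $\kappa(h)=X_\Theta(h)(a)$ and $\zeta(h)=P_\Theta(h)(\pi a)$, and let $\iota$ be given by the naturality cells of $\pi$.
Every object of $\D$ is equivalent to some $GT$, so $\kappa$ is essentially surjective.
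Lemma~\ref{lem:power} applies.

If (P) holds, we instead put
\[
Z_\Theta=\coprod_{(T,a)}V_T,
\]
where $T$ ranges over the objects with $pT=\Theta$, and $a$ over the objects of $X_\Theta(GT)$ with $\pi a\cong1_\Theta$.
Let $\zeta$ be the projection.
By Lemma~\ref{lem:rep} and the Yoneda lemma, on each summand there is a $\kappa$ with $\kappa(o_T)\cong a$.
Since $\zeta(o_T)=1_\Theta\cong\pi a$, the same lemmas give $\iota$.

To see that $\kappa$ is essentially surjective, let $x=(\Gamma,A)$ and $b\in X_\Theta(x)$.
Choose $s:y\Theta\to\Gamma$ with $s(1_\Theta)\cong\pi b$.
Lemma~\ref{lem:G} gives $T$ over $\Theta$ with $A_T\simeq A[s]$, and hence a cartesian $h:GT\to x$ over $s$.
The square $\chi(h)$ is a bipullback, and it remains one when evaluated at $\Theta$.
So there is an $a$ with $\pi a\cong1_\Theta$ and $X_\Theta(h)(a)\cong b$.
On the summand $(T,a)$ we get $\kappa(V_T(h)(o_T))\cong b$.

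Apply Lemma~\ref{lem:power}, and evaluate the square $\chi'(s,1)$ at $\Theta$.
The comparison functor to the strict pullback is bijective on objects, since this is so for each $V_T$.
It is fully faithful, since the square commutes strictly and is a bipullback.
So $\chi'(s,1)$ is pointwise a strict pullback.
It is then a strict 2-pullback in $\K$.
Indeed, the pointwise universal property determines the components and the naturality cells of a factorization, as well as factorizations of modifications, and their axioms can be checked after the two projections.
Condition (O), if assumed, is inherited along the equivalence.

In both cases the model is locally small.
To make it small, restrict to the contexts and types generated from the images of $y$ and $G$ by substitution and context extension, keeping all 1-cells and 2-cells between them.
\end{proof}

\section{The Remaining Coherence Cell}\label{sec:sharp}

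We now show that ``semistrict'' cannot be replaced by ``strict'' in Theorem~\ref{thm:coherence}.
Consider the following property of $p:\E\to\B$.
\begin{itemize}
\item[($*$)] Let $\mu:f\cong f$ be an automorphism of a 1-cell $f:R\to S$, let $k:S\to U$ be cartesian, and let $m:S\to U'$ be any 1-cell.
If $\mu\wrr k$ and $p(\mu\wrr m)$ are identities, then so is $\mu\wrr m$.
\end{itemize}
An instance of ($*$) is unaffected when objects are replaced by equivalent ones, or 1-cells by isomorphic ones.
So ($*$) is invariant under biequivalences of $\E$ and $\B$ that commute with $p$, even if they do so only up to pseudonatural equivalence.

\begin{lemma}\label{lem:star}
If $\Ty$ is strict, then $\tot\Ty\to\B$ satisfies \textup{($*$)}.
\end{lemma}
\begin{proof}
The 1-cell $k$ is an equivalence followed by some $(v,1)$, so we may assume that $k=(v,1)$.
Write $f=(s,t)$, $\mu=(\rho,\theta)$, and $m=(v',w)$.
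Since $\mu\wrr k=(\rho\wrr v,\theta)$, the 2-cell $\theta$ is an identity.
The first component of $\mu\wrr m$ is an identity by assumption.
Its second component is $(t\wl w[\rho])\vc(\theta\wrr w[s])$, a composite of identities.
\end{proof}

\begin{theorem}[Sharpness]\label{thm:sharp}
Neither the groupoid model $\Grpd^\to\to\Grpd$ nor the model of opfibrations over $\Cat$ \cite[Section~5]{ANW} is biequivalent to $\tot\Ty\to\B$ for a strict $\Ty$ over any 2-category $\B$.
Moreover, $\Grpd^\to\to\Grpd$ is not biequivalent to a split 2-fibration in the sense of \cite{Buckley}.
\end{theorem}
\begin{proof}
Let $H$ be the additive group $\mathbb Z/2$, viewed as a one-object groupoid.
Put
\[
R=(1\to1),\qquad S=(\mathrm{pr}_1:H\times H\to H),\qquad U=U'=(H\to1).
\]
Over $H\to1$, let $k$ be the second projection and let $m$ be addition.
Then $k$ is cartesian.
Let $f$ pick the unique objects, and let $\mu$ be the element $(1,0)$ of $H\times H$, over the element $1$ of $H$.
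These data lie in both models.
The 2-cell $\mu\wrr k$ is the identity, whereas $\mu\wrr m$ is the nonzero element of $H$, lying over an identity.
So ($*$) fails, and Lemma~\ref{lem:star} gives the first claim.

A split 2-fibration is the Grothendieck construction of a 2-functor $\B^{\mathrm{coop}}\to2\Cat$ \cite[Section~2.2]{Buckley}.
After reversing 2-cells it has the form $\tot\Ty$ with $\Ty$ strict.
Reversing 2-cells does not affect ($*$), which gives the second claim.
\end{proof}

\section{The Type Theory $\sBTT$}\label{sec:syntax}

In this section we turn semistrict models into a syntax.
First we explain why $\BTT$ needs more than its omitted laws, all of which are equations between reductions of terms.

\begin{proposition}\label{prop:incomplete}
Let $s:\Delta\to\Gamma$, let $T$ be a type over $\Gamma$, and let $\rho,\rho':v\red v'$ for $v,v':\Gamma\to\Xi$.
The inference
\[
\frac{\pi_T\wl\rho\equiv\pi_T\wl\rho'}{\pi_{T[s]}\wl(s\wl\rho)\equiv\pi_{T[s]}\wl(s\wl\rho')}
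\]
is valid in every weak comprehension bicategory.
It is not derivable in $\BTT$, even if arbitrary equations between reductions of terms are added.
\end{proposition}
\begin{proof}
Validity follows from the isomorphism $\pi_{T[s]}\cdot s\cong X(L_s)\cdot\pi_T$.
For a countermodel, interpret contexts in $\Cat$, and give each context exactly one type, one term, and one reduction of terms.
Fix distinct terminal categories $\Gamma$ and $\Delta$.
Let the extension of $\Gamma$ be empty, and let every other context be its own extension, with the identity as projection.
Interpret all structural cells by identities.
No rule of $\BTT$ involves both extension and substitution of types, so all rules hold.
Now any $\rho\neq\rho'$ satisfy the premise and violate the conclusion.
\end{proof}

\subsection{Judgments and Basic Rules}

The theory $\sBTT$ has the judgments of $\BTT$ for contexts, substitutions $\Delta\vdash s:\Gamma$, types, terms $\Gamma\mid S\vdash t:T$, and the two kinds of reductions.
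Each of these six sorts has an equality judgment, with the usual equivalence, congruence, and conversion rules.
Both substitutions and terms have identities and composition.
Both kinds of reductions have identities, vertical composition, and whiskering.
These operations obey the equations of a 2-category.

\subsection{Substitution and Comprehension Structure}

The remaining operations are given in Figure~\ref{fig:rules}.
Their equations are (S1)--(S6), the two inverse laws for $t[\rho]^{-1}$, and the following.
\begin{align*}
\ext{1_\Gamma,1_T}&\equiv1 & \ext{u,r}\cdot\ext{s,t}&\equiv\ext{u\cdot s,\ r\cdot t[u]}\\
\ext{1_s,1_t}&\equiv1 & \ext{\rho,\theta}\vc\ext{\rho',\theta'}&\equiv\ext{\rho\vc\rho',\ (\theta\wrr T[\rho'])\vc\theta'}\\
\ext{s,t}\cdot\pi_T&\equiv\pi_S\cdot s & \ext{u,r}\wl\ext{\rho,\theta}&\equiv\ext{u\wl\rho,\ r\wl\theta[u]}\\
\ext{\rho,\theta}\wrr\pi_T&\equiv\pi_S\wl\rho & \ext{\rho,\theta}\wrr\ext{v,w}&\equiv\ext{\rho\wrr v,\ (t\wl w[\rho])\vc(\theta\wrr w[s'])}
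\end{align*}

\begin{figure}[tb]\small
\begin{gather*}
\frac{\Delta\vdash s:\Gamma\qquad\Gamma\vdash T\type}{\Delta\vdash T[s]\type}
\qquad
\frac{\Delta\vdash s:\Gamma\qquad\Gamma\mid S\vdash t:T}{\Delta\mid S[s]\vdash t[s]:T[s]}
\\[1ex]
\frac{\Delta\vdash s:\Gamma\qquad\Gamma\mid S\vdash\theta:t\red t':T}{\Delta\mid S[s]\vdash\theta[s]:t[s]\red t'[s]:T[s]}
\qquad
\frac{\Delta\vdash\rho:s\red s':\Gamma\qquad\Gamma\vdash T\type}{\Delta\mid T[s]\vdash T[\rho]:T[s']}
\\[1ex]
\frac{\Delta\vdash\rho:s\red s':\Gamma\qquad\Gamma\mid S\vdash t:T}
{\begin{gathered}
\Delta\mid S[s]\vdash t[\rho]:t[s]\cdot T[\rho]\red S[\rho]\cdot t[s']:T[s']\\
\Delta\mid S[s]\vdash t[\rho]^{-1}:S[\rho]\cdot t[s']\red t[s]\cdot T[\rho]:T[s']
\end{gathered}}
\\[1ex]
\frac{\Gamma\vdash T\type}{\Gamma.T\ctx\qquad\Gamma.T\vdash\pi_T:\Gamma}
\qquad
\frac{\Delta\vdash s:\Gamma\qquad\Gamma\vdash T\type\qquad\Delta\mid S\vdash t:T[s]}{\Delta.S\vdash\ext{s,t}:\Gamma.T}
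\\[1ex]
\frac{\Delta\vdash\rho:s\red s':\Gamma\qquad\Delta\mid S\vdash\theta:t\cdot T[\rho]\red t':T[s']}{\Delta.S\vdash\ext{\rho,\theta}:\ext{s,t}\red\ext{s',t'}:\Gamma.T}
\end{gather*}
\caption{Operations for substitution and comprehension. Each operation takes all variables of its rule as arguments, although some are not displayed.}
\label{fig:rules}
\end{figure}

\subsection{Rules for Strong Models}

\textbf{Strong} $\sBTT$ has three more operations. The first two are
\[
\frac{a\cdot\pi_T\equiv u\cdot s}{\Theta\vdash\pair(u,a):\Delta.T[s]}
\qquad
\frac{\sigma:u\red u'\qquad\beta:a\red a'\qquad\beta\wrr\pi_T\equiv\sigma\wrr s}{\pair(\sigma,\beta):\pair(u,a)\red\pair(u',a')}.
\]
Their equations are $\pair(u,a)\cdot\pi\equiv u$, $\pair(u,a)\cdot\ext{s,1}\equiv a$, and $\pair(b\cdot\pi,b\cdot\ext{s,1})\equiv b$, together with the same three equations for reductions, with $\wrr$ in place of composition.
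The third operation is
\[
\frac{\rho:s\red s'\qquad b\cdot\pi_T\equiv\pi_S\cdot s'\qquad\beta:\ext{s,t}\red b\qquad\beta\wrr\pi_T\equiv\pi_S\wl\rho}{\beta^\sharp:\ext{s',t\cdot T[\rho]}\red b}.
\]
Its equations are $\beta^\sharp\wrr\pi_T\equiv1$, $\ext{\rho,1}\vc\beta^\sharp\equiv\beta$, and $(\ext{\rho,1}\vc\beta')^\sharp\equiv\beta'$ whenever $\beta'\wrr\pi_T\equiv1$.

\begin{proposition}
The models of (strong) $\sBTT$ are exactly the (strong) semistrict models.
\end{proposition}
\begin{proof}
Only the equivalence of (O) with the rules for $\sharp$ is not immediate from the definitions.
Since $\pi_T$ is representably an isofibration, every object of $\B^\to(\pi_S,\pi_T)$ is vertically isomorphic to a strictly commuting square.
So these rules say that 2-cells over $\rho$ out of $\chi(s,t)$ factor uniquely as $\chi(\rho,1)$ followed by a vertical 2-cell.
This follows from (O).
Conversely, apply it to $\rho\vc\rho'$ and to $\rho'$.
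As $\chi(\rho,1)\vc\chi(\rho',1)=\chi(\rho\vc\rho',1)$, we find that $\chi(\rho,1)$ is opcartesian.
Every opcartesian 2-cell is some $(\rho,1)$ followed by an isomorphism, so (O) holds.
\end{proof}

\begin{remark}
Strong $\sBTT$ accommodates both notions of term that are compared in \cite[Section~11]{ANW}.
A section $a$ of $\pi_S$ can be substituted, by $a[s]=\pair(1,s\cdot a)$.
It can also be moved along a term $t:S\to T$, by $a\cdot\ext{1,t}$.
Both actions are strictly functorial.
\end{remark}

\section{Completeness: Erasure of Coherence Cells}\label{sec:complete}

In this section we compare $\sBTT$ with the fully weak language.
Every statement has two readings, which we prove together.
In the first, \emph{model} means weak comprehension bicategory.
In the second, it means comprehension bicategory, and both $\sBTT$ and semistrict models are strong.

\subsection{Theories and Erasure}

Let $\BTT^+$ be the language whose operations and equations are those of Definition~\ref{def:wcb}, including the unique factorizations of 2-cells.
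It has six sorts: objects, 1-cells, and 2-cells of $\B$, and objects, 1-cells, and 2-cells of $\E$ over given ones.
All its equations are between 2-cells.
The interpretation in \cite[Section~9]{ANW} defines each operation of $\BTT$ from these, so we regard expressions of $\BTT$ as expressions of $\BTT^+$.

A \textbf{theory} $\Sigma$ is a well-ordered list of declarations.
Each declares either a constant of some sort or an equation between parallel 2-cells, formed in $\BTT^+$ from the earlier declarations.
In particular, any list of hypotheses in the judgment forms of $\BTT$ is a theory.

Proposition~\ref{prop:models} translates $\BTT^+$, and hence $\Sigma$, into $\sBTT$.
Both languages are partial Horn theories, so their closed terms modulo derivable equality form initial models \cite{PV}.
Let $\Fr(\Sigma)$ be the term model of $\BTT^+$ with $\Sigma$, and $\Sm(\Sigma)$ that of $\sBTT$ with $\Sigma$.
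Initiality gives a strict morphism
\[
e:\Fr(\Sigma)\longrightarrow\Sm(\Sigma),
\]
which we call \textbf{erasure}.
It sends the expressions $\mathsf{map}\ T\ \rho$, $\mathsf{map}\ t\ \rho$, and $\Gamma.t$ of $\BTT$ to $T[\rho]$, $t[\rho]$, and $\ext{1,t}$.
All other coherence cells become identities.

\begin{definition}
A strict morphism is a \textbf{trivial fibration} if it is surjective on each sort, for every choice of the parameters of that sort in its domain, and bijective on each sort of 2-cells.
\end{definition}

A trivial fibration is an equivalence.
Every trivial fibration into $\Fr(\Sigma)$ has a strict section.
Indeed, choose preimages of the constants in order; the declared equations hold by injectivity on 2-cells, and initiality gives the section.

The choices in items 2 and 3 of Definition~\ref{def:wcb}, and the pairing, can be treated uniformly.
Each picks a \textbf{solution} of a lifting problem, namely a 1-cell with one or two 2-cells.
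Any two solutions of one problem are related by a unique compatible isomorphism, which is vertical for items 2 and 3.

\subsection{Faithfulness}

The equivalence of Theorem~\ref{thm:coherence} is not a strict morphism, so it does not preserve the meaning of expressions.
We correct this by gluing.

\begin{lemma}\label{lem:glue}
For an equivalence $(F,G,\xi):\CC\to\CC'$ of models, there are a model $\RR$, a trivial fibration $q:\RR\to\CC$, and a locally faithful strict morphism $q':\RR\to\CC'$.
\end{lemma}
\begin{proof}
Let $R(F)$ be the bicategory of triples $(\Gamma,\Gamma',m)$, where $m:F\Gamma\to\Gamma'$ is an equivalence.
A 1-cell $(\Delta,\Delta',n)\to(\Gamma,\Gamma',m)$ is a triple $(s,s',\sigma)$ with $\sigma:Fs\cdot m\cong n\cdot s'$.
A 2-cell is a pair of 2-cells that commutes with the isomorphisms $\sigma$.
The projections $q$ and $q'$ are strict, surjective on objects, and surjective equivalences on hom-categories.
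Moreover:
\begin{itemize}
\item[($\dagger$)] Any pair of isomorphisms out of $s$ and $s'$ underlies exactly one 2-cell out of $(s,s',\sigma)$.
\end{itemize}
Define $R(G)$ in the same way.
Since $p'G=Fp$, we obtain a strict homomorphism $R(G)\to R(F)$.
A cell is (op)cartesian for it exactly when either projection is.

Comprehension sends $(T,T',g)$ to $(XT,X'T',\xi_T\cdot X'g)$.
It sends $(t,t',\tau)$ to $Xt$ and $X't'$ with the pasting of $\xi_t$ and $X'\tau$.
Its projection consists of $\pi_T$, $\pi'_{T'}$, and the isomorphism
\[
F\pi_T\cdot p'g\;\cong\;\xi_T\cdot\pi'_{GT}\cdot p'g\;\cong\;\xi_T\cdot X'g\cdot\pi'_{T'}.
\]
The action on 2-cells and all constraints are taken componentwise.
They are 2-cells of $R(F)$ by the axioms for $\xi$ and its modification, and their own axioms hold componentwise.

Next we check the lifting properties of $q$ over a given base.
Let $T$ lie over $\Gamma$, and fix $(\Gamma,\Gamma',m)$.
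The cartesian lift at $GT$ of a pseudo-inverse of $m$ is an equivalence $T'\to GT$.
By lifting an isomorphism, we can choose a pseudo-inverse $g$ of it that lies over $m$.
This lifts $T$.
Now let $t$ lie over $s$, and fix $(s,s',\sigma)$.
Any lift of $t$ to $R(G)$ lies over a 1-cell that is isomorphic to $(s,s',\sigma)$ by some $(1,\nu)$.
Lifting $\nu$ in $\CC'$ and applying ($\dagger$) corrects it.
A 2-cell lifts uniquely to $R(G)$, and the lift lies over the prescribed 2-cell because $q$ is locally faithful on $R(F)$.

It remains to make choices in $\RR$ that both projections preserve.
Take $(s,s',\sigma)$ and $(T,T',g)$.
Since $L_{s'}$ is cartesian, there are $\bar g$ over $n$ and $\tau:G(L_s)\cdot g\cong\bar g\cdot L_{s'}$ over $\sigma$.
The 1-cell $\bar g$ is cartesian over an equivalence, and so it is an equivalence.
We choose the lift $(L_s,L_{s'},\tau)$, with source $(T[s],T'[s'],\bar g)$.

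For any other lifting problem, lift the chosen solution in $\CC$ along $q$.
Its image under $q'$ is isomorphic to the chosen solution in $\CC'$, and ($\dagger$) corrects it without changing its image under $q$.
If the isomorphism in $\CC'$ is vertical, so is the correction, by the uniqueness in ($\dagger$) for $R(F)$.
The unique factorizations of 2-cells are preserved automatically.
\end{proof}

\begin{corollary}\label{cor:faithful}
Erasure is locally faithful, on both the base and the total bicategory.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:coherence} gives an equivalence from $\Fr(\Sigma)$ to a semistrict model $\CC'$.
Apply Lemma~\ref{lem:glue}, and compose a section of $q$ with $q'$.
This is a locally faithful strict morphism $\Fr(\Sigma)\to\CC'$.
It makes $\CC'$ a semistrict model of $\Sigma$, so it factors through $e$.
\end{proof}

\subsection{Surjectivity}

We want every expression of $\sBTT$ to be an erasure.
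For this we strictify once more, this time relative to a given semistrict model.

Let $k:\CC\to\Sm$ be a locally faithful strict morphism into a semistrict model.
Call an invertible 2-cell of $\CC$ \textbf{trivial} if $k$ sends it to an identity.
There is at most one trivial 2-cell between two given 1-cells.
Trivial 2-cells are closed under composition, inverses, whiskering, $p$, $X$, and chosen lifting.
They include the unitors and associators, the constraints of $X$ and $\pi$, and the isomorphisms in item 2 of Definition~\ref{def:wcb}.

Identifying 1-cells along trivial 2-cells therefore gives 2-categories $\bar\B$ and $\bar\E$ with the same objects as before.
On these, $p$ and $X$ are 2-functors and $\pi$ is 2-natural.
The quotient maps are surjective equivalences on hom-categories.
The map $k$ descends to a locally faithful map $\bar k$ with the following property.
\begin{itemize}
\item[($\ddagger$)] An invertible 2-cell that $\bar k$ sends to an identity is an identity.
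\end{itemize}

\begin{lemma}\label{lem:factor}
There are a semistrict model $\MM$ with base $\bar\B$, a morphism $k':\MM\to\Sm$ of models of $\sBTT$, a trivial fibration $q:\NN\to\CC$, and a strict morphism $q':\NN\to\MM$ with $k'q'=kq$.
The map $q$ is the identity on hom-categories, and $q'$ is the quotient map followed by conjugation with invertible 1-cells.
\end{lemma}
\begin{proof}
\emph{Step 1: lifts in the quotient.}
We claim that each $L_s$ is strictly cartesian in $\bar\E$.
The comparison functor to the strict pullback of hom-categories is fully faithful, as $L_s$ is cartesian.
It is surjective on objects: given $g$ and a trivial 2-cell $pg\cong u\cdot s$, lift that 2-cell and factor through $L_s$, which involves only trivial 2-cells.
If two objects have the same image, they are related by an isomorphism whose image is an identity.
The comparison functor in $\Sm$ is an isomorphism, so $\bar k$ sends this 2-cell to an identity.
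By ($\ddagger$) the two objects are equal, and the claim follows.
In the strong case the same argument, with the chosen pairing, shows that $\chi(L_s)$ is a strict 2-pullback in $\bar\B$.

Call a 2-cell of $\bar\E$ \emph{canonical} if it is opcartesian and its image under $\bar k$ is a canonical lift.
Each $\rho:pf\To s'$ has exactly one canonical lift out of $f$.
The chosen lift is one, and any two differ by an isomorphism to which ($\ddagger$) applies.
By \eqref{eq:total}, canonical 2-cells are closed under vertical composition, left whiskering, and right whiskering with 1-cells whose image has the form $(v,1)$.

\emph{Step 2: the model $\MM$.}
A type over $\Gamma$ is a pair $A=(T,v)$ with $v:\Gamma\to pT$ in $\bar\B$.
Choose a representative $v_0$ of $v$, and put $|A|=T[v_0]$ and $\ell_A=L_{v_0}$.
Let $\E_\MM$ have these pairs as objects, with hom-categories $\bar\E(|A|,|A'|)$.
Put $A[s]=(T,s\cdot v)$, and let $\ell_s:A[s]\to A$ be the unique 1-cell over $s$ with $\ell_s\cdot\ell_A=\ell_{A[s]}$.
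The $\ell_s$ are strictly cartesian, they are closed under identities and composition, and $\bar k\ell_s=(\bar ks,1)$.

Let $\Ty(\Gamma)$ consist of the objects of $\E_\MM$ over $\Gamma$ and the vertical cells between them.
Define $t[s]$ and $\theta[s]$ by unique factorization, so that $t[s]\cdot\ell_s=\ell_s\cdot t$.
Define $A[\rho]$ by writing the canonical lift of $\rho$ as $\lambda_\rho:\ell_s\To A[\rho]\cdot\ell_{s'}$.
Define $t[\rho]$ so that $t[\rho]\wrr\ell_{s'}$ is the vertical isomorphism between the targets of the opcartesian 2-cells $t[s]\wl\lambda_\rho$ and $\lambda_\rho\wrr t$.
The same descriptions hold in $\Sm$, so $\bar k$ preserves all these operations.

In (S1)--(S6), the equations between objects hold by construction.
Those between 1-cells follow from the uniqueness of factorizations and of canonical lifts.
Those between 2-cells hold because $\bar k$ is locally faithful.
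The map
\[
(s,t)\mapsto t\cdot\ell_s,\qquad(\rho,\theta)\mapsto(t\wl\lambda_\rho)\vc(\theta\wrr\ell_{s'})
\]
is bijective on cells by the universal properties of $\ell$ and $\lambda$.
It preserves composition of 1-cells and commutes with $\bar k$, so it is an isomorphism of 2-categories $\tot\Ty\cong\E_\MM$.
With the comprehension inherited from $\bar\E$ we obtain $\MM$, and $\bar k$ gives $k'$.
In the strong case, $\chi(\ell_s)$ is a strict 2-pullback by Step 1 and cancellation of pullbacks, and (O) is inherited from $\CC$.

\emph{Step 3: the model $\NN$.}
A context of $\NN$ is a pair $(\Gamma,m)$, where $m:\Gamma\to\Gamma'$ is an invertible 1-cell of $\bar\B$ with $\bar km=1$.
A type over it is a triple $(T,A,g)$, where $g:T\to|A|$ is an invertible 1-cell of $\bar\E$ over $m$ with $\bar kg=1$.
The 1-cells and 2-cells, and the operations that produce them, are those of $\CC$ on the first components.
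The extension by $(T,A,g)$ is $(XT,Xg)$.
For $s:(\Delta,n)\to(\Gamma,m)$, put $s'=n^{-1}\cdot s\cdot m$ and
\[
(T,A,g)[s]=(T[s],A[s'],\bar g),
\]
where $\bar g$ is the unique 1-cell over $n$ with $\bar g\cdot\ell_{s'}=L_s\cdot g$.
It is invertible by Step 1, and $\bar k\bar g=1$.

Let $q$ take first components.
It is a trivial fibration, since $\Gamma$ lifts to $(\Gamma,1)$, and $T$ lifts over any $(\Gamma,m)$ with $A=(T,m^{-1})$ and $g=\ell_A^{-1}$.
Let $q'$ take the targets $\Gamma'$ and $A$, and conjugate cells by the $m$ and $g$.
Then $k'q'=kq$.
By construction, $q'$ preserves composition, comprehension, all constraints, and the lifts $L_s$.
It sends any other chosen solution to a solution in $\MM$ that has the same image in $\Sm$ as the chosen one.
The unique isomorphism between these two is sent to an identity, so they are equal by ($\ddagger$).
Hence $q'$ is strict.
\end{proof}

\begin{theorem}[Erasure]\label{thm:erasure}
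For every theory $\Sigma$, erasure $e:\Fr(\Sigma)\to\Sm(\Sigma)$ is a trivial fibration.
In particular, it is an equivalence.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:faithful}, $e$ is injective on each sort of 2-cells, and Lemma~\ref{lem:factor} applies with $k=e$.
Compose a section of $q$ with $q'$ to get a strict morphism $\psi:\Fr(\Sigma)\to\MM$ with $k'\psi=e$.
This makes $\MM$ a semistrict model of $\Sigma$.
By initiality there is $r:\Sm(\Sigma)\to\MM$ with $re=\psi$ and $k'r=1$.

Let $x$ be an element of $\Sm(\Sigma)$ whose parameters are the erasures of given elements of $\Fr(\Sigma)$.
The parameters of $rx$ are then their images under $\psi$.
We find a preimage of $x$ with the given parameters.
\begin{itemize}
\item If $x$ is a context, then $rx$ is also a context of $\Fr(\Sigma)$, and its erasure is $k'rx=x$.
\item If $x$ is a type over $e\Gamma$, write $rx=(T,v)$.
The section of $q$ provides $m:\Gamma\to\psi\Gamma$ with $k'm=1$.
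For any representative $s$ of $m\cdot v$, the type $T[s]$ lies over $\Gamma$ and erases to $x$.
\item If $x$ is a 1-cell or a 2-cell, we use that $\psi$ is a surjective equivalence on hom-categories.
It gives a cell $z$, with the prescribed source and target, such that $\psi z=rx$.
Hence $ez=x$.
\end{itemize}
In the last case, a cell of the total bicategory must also lie over the prescribed cell of the base.
For 2-cells this follows from faithfulness.
For a 1-cell that should lie over $s$, we have $\psi(pz)=\psi(s)$, so there is a trivial 2-cell $pz\cong s$.
Its chosen lift is trivial, so the target of that lift lies over $s$ and erases to $x$.
\end{proof}

\begin{corollary}[Soundness and completeness]\label{cor:complete}
Let $\Sigma$ be a theory, and consider expressions of $\BTT$ or $\BTT^+$ over $\Sigma$.
\begin{enumerate}
\item Two parallel reductions are equal in every model of $\Sigma$ if and only if $\sBTT$ derives from $\Sigma$ that their erasures are equal.
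\item A type, substitution, term, or reduction with given parameters exists in every model of $\Sigma$ if and only if $\sBTT$ derives from $\Sigma$ one with the erased parameters.
\end{enumerate}
\end{corollary}
\begin{proof}
By initiality, each condition holds in every model of $\Sigma$ if and only if it holds in $\Fr(\Sigma)$.
By Theorem~\ref{thm:erasure}, this happens if and only if it holds in the term model $\Sm(\Sigma)$.
\end{proof}

In particular, $\BTT$ itself becomes complete for equations, and stays sound, after adding one rule: parallel reductions with derivably equal erasures are equal.

\begin{corollary}[Internal language]
For every model $\CC$ there are a theory $\Sigma$ and trivial fibrations $\CC\leftarrow\Fr(\Sigma)\to\Sm(\Sigma)$.
\end{corollary}
\begin{proof}
Start with the empty theory $\Sigma_0$, and suppose that $\Sigma_n$ has been interpreted in $\CC$.
For each sort with parameters in $\Fr(\Sigma_n)$, add a constant for every element of the corresponding sort of $\CC$.
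Add also all equations between parallel 2-cells of $\Fr(\Sigma_n)$ that hold in $\CC$.
This gives $\Sigma_{n+1}$ and its interpretation.
Let $\Sigma$ be the union.
Derivations are finite, so $\Fr(\Sigma)\to\CC$ is a trivial fibration.
The other map is erasure.
\end{proof}

\section{Conclusion}

We have shown that $\sBTT$ is a sound and complete internal language for weak comprehension bicategories, and that strong $\sBTT$ is one for comprehension bicategories.
The strict and split variants proposed in \cite{ANW} thus lose no generality, provided that terms commute with transport only up to an invertible reduction.
By Theorem~\ref{thm:sharp}, this proviso is needed.

We have not treated type formers or variances, and we do not know whether equality in $\sBTT$ is decidable for theories without equations.
A natural next step is to determine which type formers can be made strictly stable in the models of Theorem~\ref{thm:coherence}.

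\end{document}
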